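\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\oprod}{\overset{\longleftarrow}{\prod_{\gamma\in\Phi^+}}}

\begin{document}

\title[A short proof of orthogonality of PBW bases]
{A Short Proof of Orthogonality of PBW Bases for Two-Parameter Quantum Groups}
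\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Martin and Tsymbaliuk that the Lyndon PBW bases of the two halves of $U_{r,s}(\mathfrak{g})$ are orthogonal for the Hopf pairing. It covers every simple $\mathfrak{g}$ and every order of the simple roots, and uses no shuffle algebras, braid group actions, or results on one-parameter quantum groups. The main step is that a bracketed Lyndon word is skew-primitive modulo the right ideal spanned by the larger words. We also recover the pairing constants in classical types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Summary}
\

Let $\fg$ be a complex simple Lie algebra with positive roots $\Phi^+$ and simple roots $\{\alpha_i\}_{i\in I}$. Given a total order on $I$, Lalonde and Ram~\cite{LR} attached a \emph{standard Lyndon word} $\ell(\gamma)$ to each $\gamma\in\Phi^+$. Comparing these words lexicographically orders $\Phi^+$. If $\gamma$ is not simple, cutting $\ell(\gamma)$ after its longest proper Lyndon prefix gives $\ell(\gamma)=\ell(\alpha)\ell(\beta)$ with $\gamma=\alpha+\beta$. Root vectors in the two-parameter quantum group $U_{r,s}(\fg)$ are then defined by $e_{\alpha_i}=e_i$, $f_{\alpha_i}=f_i$, and
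\begin{equation}\label{eq:root-vectors}
  e_\gamma=e_\alpha e_\beta-(\omega'_\beta,\omega_\alpha)_H\, e_\beta e_\alpha,\qquad
  f_\gamma=f_\beta f_\alpha-(\omega'_\alpha,\omega_\beta)_H^{-1} f_\alpha f_\beta,
\end{equation}
where $(\cdot,\cdot)_H$ is the Hopf pairing. Our purpose is to give a simple proof of the following result of Martin and Tsymbaliuk~\cite[Theorem 7.1]{MT2}, on which their factorization of $R$-matrices in~\cite{MT1} rests.

\begin{theorem*}
The products of the $e_\gamma$, and those of the $f_\gamma$, taken in decreasing order, are bases of $U^+_{r,s}(\fg)$ and $U^-_{r,s}(\fg)$. They satisfy
\begin{equation}\label{eq:main}
  \left(\oprod f_\gamma^{n_\gamma},\ \oprod e_\gamma^{m_\gamma}\right)_H=
  \prod_{\gamma\in\Phi^+}\Big(\delta_{n_\gamma,m_\gamma}\,[m_\gamma]_{r_\gamma,s_\gamma}!\;
  s_\gamma^{-\frac12 m_\gamma(m_\gamma-1)}\,(f_\gamma,e_\gamma)_H^{m_\gamma}\Big).
\end{equation}
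\end{theorem*}

There are three earlier approaches to results of this kind. The proof in~\cite{MT2} adapts that of Clark-Hill-Wang~\cite{CHW}. It passes through two auxiliary bilinear forms to a quantum shuffle algebra, where it analyzes leading words and coproducts of root vectors, and it obtains graded dimensions from the representation theory of $U_{r,s}(\fg)$. The later proof in~\cite[\S4]{MT3} transports the one-parameter theorem along a bicharacter twist. That reduction is short, but it takes the one-parameter theorem from Leclerc~\cite{L}, who in turn uses the braid group action and Lusztig's orthogonality theorem~\cite[Proposition 38.2.3]{Lu}. The approach closest to ours is Angiono's~\cite{A}, for Nichols algebras with a symmetric diagonal braiding and a finite root system. It combines the coproduct formula of Kharchenko~\cite{K} and Rosso~\cite{Ro} with convexity of the lexicographic order, the latter being deduced from the theory of Weyl groupoids and coideal subalgebras.

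We show that much weaker versions of these last two ingredients suffice, and that each has a proof of a few lines. Let $N_\ell$ be the span of the monomials $e_{i_1}\cdots e_{i_d}$ with $i_1\dots i_d>\ell$. We allow words of \emph{all} lengths here, which makes $N_\ell$ a right ideal. The two statements are:
\begin{itemize}[leftmargin=0.8cm]
\item[(a)] $\Delta(e_\gamma)=e_\gamma\otimes1+\omega_\gamma\otimes e_\gamma$, up to terms whose second factor lies in $N_{\ell(\gamma)}$;
\item[(b)] if a root $\gamma$ is a sum of two or more positive roots, then one of them is smaller than $\gamma$.
\end{itemize}
By (a), a functional on the weight space $\gamma$ that kills $N_{\ell(\gamma)}$ acts as a $q$-derivative in $e_\gamma$ on the ordered products having no factor smaller than $e_\gamma$. This gives the basis property. Together with (b), it also gives~\eqref{eq:main} by one induction on the height.

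We take as given the existence of the Hopf pairing, which is needed to state the theorem. Beyond this, we use only textbook facts about $\fg$ and its root system, Nakayama's lemma, and two classical factorization properties of Lyndon words. In particular, we prove the non-degeneracy of the pairing, the graded dimensions, and the Lalonde-Ram bijection along the way.

\subsection{Outline}
\

\noindent
The note is organized as follows:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$]
In Section~\ref{sec:notation}, we fix notation and compare $U^+_{r,s}(\fg)$ with its classical limit, see Proposition~\ref{prop:limit}.

\item[$\bullet$]
In Section~\ref{sec:words}, we prove (a) and (b), see Lemmas~\ref{lem:key} and~\ref{lem:convex}, and obtain the PBW basis.

\item[$\bullet$]
In Section~\ref{sec:main}, we deduce the theorem above, see Theorem~\ref{thm:main}.

\item[$\bullet$]
In Section~\ref{sec:constants}, which is not needed for Theorem~\ref{thm:main}, we compute the constants $(f_\gamma,e_\gamma)_H$. This recovers~\cite[Theorem 7.2]{MT2} and the pairing formula of~\cite[Appendix A]{MT2}.
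\end{itemize}

\subsection{Acknowledgement}
\

Several ideas below are borrowed. Lemma~\ref{lem:key} is a weak form of the Kharchenko-Rosso coproduct formula, see~\cite[\S1.2]{A} and, for a related treatment,~\cite{GH}. The basis in Proposition~\ref{prop:basis} is an instance of Kharchenko's PBW theorem~\cite{K}, and the counting argument there follows~\cite{LR,L}. Lemma~\ref{lem:convex} is a part of Leclerc's algorithm and of Rosso's convexity theorem, see~\cite[Propositions 25--26]{L}. Proving non-degeneracy by comparison with the classical limit is a familiar method, cf.~\cite[Chapter 33]{Lu} and~\cite{E}, and the recursion in Proposition~\ref{prop:recursion} is the usual rank two calculation. We know the preprint~\cite{Ro} only through~\cite{A,L}. What this note contributes is the short route through these statements.

\section{Notations and Definitions}\label{sec:notation}

In this Section, we set up $U_{r,s}(\fg)$ in the conventions of~\cite{MT2} and study its specialization at $r=s=1$.

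\subsection{Two-parameter quantum groups}
\

Let $I=\{1,\dots,n\}$, and let $X_i,Y_i,H_i=[X_i,Y_i]$ be the Chevalley generators of $\fg$, with the $X_i$ generating $\fn^+$. We normalize the form $(\cdot,\cdot)$ on the root lattice so that $(\gamma,\gamma)=2$ for short roots, and put $d_i=(\alpha_i,\alpha_i)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Define a bilinear form $\langle\cdot,\cdot\rangle$ by letting $\langle\alpha_i,\alpha_j\rangle$ equal $d_ia_{ij}$, $d_i$, or $0$ according as $i<j$, $i=j$, or $i>j$. The one exception is in type $D_n$, where $\langle\alpha_{n-1},\alpha_n\rangle=-1$ and $\langle\alpha_n,\alpha_{n-1}\rangle=1$.

We work over $\BC(r,s)$ and set $z=r/s$. Since $\langle\mu,\nu\rangle+\langle\nu,\mu\rangle=(\mu,\nu)$, the bicharacter
\begin{equation}\label{eq:chi}
  \chi(\mu,\nu)=r^{\langle\nu,\mu\rangle}s^{-\langle\mu,\nu\rangle}
  \qquad\text{satisfies}\qquad
  \chi(\mu,\nu)\chi(\nu,\mu)=z^{(\mu,\nu)},\quad \chi(\mu,\mu)=z_\mu .
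\end{equation}
Here $r_\mu,s_\mu,z_\mu$ are the $\frac12(\mu,\mu)$-th powers of $r,s,z$, written $r_i,s_i,z_i$ if $\mu=\alpha_i$. We use the quantum integers $[m]_{r,s}=\frac{r^m-s^m}{r-s}$ and $(m)_z=\frac{z^m-1}{z-1}$, whose factorials are related by
\begin{equation}\label{eq:factorials}
  (m)_{z_\mu}!=[m]_{r_\mu,s_\mu}!\; s_\mu^{-\frac12m(m-1)} .
\end{equation}

The algebra $U_{r,s}(\fg)$ is generated by $e_i,f_i$ and commuting invertible elements $\omega_i,\omega'_i$ $(i\in I)$, subject to
\begin{align*}
  \omega_ie_j&=\chi(\alpha_i,\alpha_j)\,e_j\omega_i, &
  \omega_if_j&=\chi(\alpha_i,\alpha_j)^{-1}f_j\omega_i, &
  e_if_j-f_je_i&=\delta_{ij}\frac{\omega_i-\omega'_i}{r_i-s_i},\\
  \omega'_if_j&=\chi(\alpha_j,\alpha_i)\,f_j\omega'_i, &
  \omega'_ie_j&=\chi(\alpha_j,\alpha_i)^{-1}e_j\omega'_i,
\end{align*}
the Serre relations
\begin{equation}\label{eq:serre}
  \sum_{k+l=1-a_{ij}}(-1)^k\,\frac{(r_is_i)^{\frac12k(k-1)}(rs)^{k\langle\alpha_j,\alpha_i\rangle}}
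  {[k]_{r_i,s_i}!\,[l]_{r_i,s_i}!}\;e_i^{l}e_je_i^{k}=0\qquad(i\ne j),
\end{equation}
and the same relations with $f_i^kf_jf_i^l$ in place of $e_i^le_je_i^k$. Its coproduct makes $\omega_i,\omega'_i$ group-like, and
\[
  \Delta(e_i)=e_i\otimes1+\omega_i\otimes e_i,\qquad
  \Delta^{\mathrm{op}}(f_i)=f_i\otimes1+\omega'_i\otimes f_i .
\]
Let $U^+,U^-,U^{\ge},U^{\le}$ be the subalgebras generated by $\{e_i\}$, $\{f_i\}$, $\{e_i,\omega_i^{\pm1}\}$, $\{f_i,(\omega'_i)^{\pm1}\}$, respectively. For $\mu=\sum k_i\alpha_i$, put $\omega_\mu=\prod\omega_i^{k_i}$ and $\omega'_\mu=\prod(\omega'_i)^{k_i}$, and call $\sum k_i$ the \textbf{height} of $\mu$. A word $w=i_1\dots i_d$ in the alphabet $I$ has \textbf{weight} $|w|=\alpha_{i_1}+\dots+\alpha_{i_d}$. We write $e_w=e_{i_1}\cdots e_{i_d}$, and likewise $f_w$ and $X_w$. The weight spaces $U^+_\mu$ and $U^-_\mu$ are spanned by the $e_w$ and by the $f_w$ with $|w|=\mu$.

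\subsection{Hopf pairing}
\

The \textbf{Hopf pairing} (see~\cite{BW,BGH,HP}) is the bilinear form $U^{\le}\times U^{\ge}\to\BC(r,s)$ for which elements of different weights are orthogonal and
\begin{gather*}
  (yy',x)_H=(y\otimes y',\Delta(x))_H,\qquad (y,xx')_H=(\Delta^{\mathrm{op}}(y),x\otimes x')_H,\\
  (f_i,e_j)_H=\frac{\delta_{ij}}{s_i-r_i},\qquad (\omega'_\nu,\omega_\mu)_H=\chi(\mu,\nu).
\end{gather*}
These rules give $(y,x\omega_\nu)_H=(y,x)_H$ for $y\in U^-$ and $x\in U^+$. As $\Delta(U^+)\subseteq\sum_\nu U^+\omega_\nu\otimes U^+_\nu$, each $y\in U^-_\nu$ defines an operator $\partial_y$ on $U^+$ by $\big(\mathrm{id}\otimes(y,\cdot)_H\big)\Delta(x)=\partial_y(x)\,\omega_\nu$. It satisfies
\begin{equation}\label{eq:adjoint}
  (y'y,x)_H=(y',\partial_y(x))_H\qquad\text{for all}\quad y'\in U^-,\ x\in U^+ .
\end{equation}

\begin{remark}\label{rem:mirror}
Interchange $e_i\leftrightarrow f_i$, $\omega_i\leftrightarrow\omega'_i$, $\Delta\leftrightarrow\Delta^{\mathrm{op}}$, and swap the two arguments of both $\chi$ and $(\cdot,\cdot)_H$. This preserves the formulas for the coproduct, the pairing, and the commutation with $\omega_i,\omega'_i$. We shall never use the relation between $e_i$ and $f_j$, and we use the Serre relations only at $r=s=1$. Hence each statement below about $U^+$ has a \textbf{mirror image} for $U^-$, with the same proof.
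\end{remark}

\subsection{Classical limit and non-degeneracy}
\

Embed $\BC(r,s)$ into $\BC((h))$ by $r\mapsto1+h$, $s\mapsto\exp(h)$, and let $A=\BC(r,s)\cap\BC[[h]]$. This is a discrete valuation ring with residue field $A/\fm=\BC$, and $r\equiv s\equiv1$ modulo $\fm$. Let $\cF$ be the free associative $A$-algebra on $I$. Define $\pi\colon\cF\to U^+$ by $w\mapsto e_w$, and $\pi_0\colon\cF\to U(\fn^+)$ by $w\mapsto X_w$ and reduction modulo $\fm$.

\begin{lemma}\label{lem:radical}
The map $\pi_0$ vanishes on $J=\{x\in\cF \mid (U^-,\pi(x))_H=0\}$.
\end{lemma}

\begin{proof}
Define operators on $\cF$ by
\begin{equation}\label{eq:p}
  p_i(w)=\sum_{w=uiv}\chi(\alpha_i,|v|)\,uv,\qquad p'_i(w)=\sum_{w=uiv}\chi(|u|,\alpha_i)\,uv .
\end{equation}
Expanding $\Delta(e_w)$ gives $(y,\pi p_i(x))_H=(s_i-r_i)(yf_i,\pi(x))_H$ and $(y,\pi p'_i(x))_H=(s_i-r_i)(f_iy,\pi(x))_H$. So $p_i$ and $p'_i$ preserve the graded submodule $J$. On words of weight $\mu$, put
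\[
  D_i(w)=\frac{p_i(w)-\chi(\mu-\alpha_i,\alpha_i)^{-1}p'_i(w)}{z_i-1}
  =\sum_{w=uiv}\chi(|v|,\alpha_i)^{-1}\,\frac{z^{(\alpha_i,|v|)}-1}{z^{d_i}-1}\;uv .
\]
The coefficients on the right lie in $A$ and reduce to $(\alpha_i,|v|)/d_i$. Thus $D_i$ preserves $\cF$, and hence $J$. Moreover, $[X_w,Y_i]=\sum_{w=uiv}X_uH_iX_v$ yields the identity
\[
  [\pi_0(x),Y_i]=\pi_0(p_i(x))H_i+\pi_0(D_i(x))\qquad\text{in}\quad U(\fg).
\]

Let $x\in J$ have weight $\mu$, and argue by induction on the height. If $\mu=0$, then $x=0$. Otherwise, choose $i$ with $(\alpha_i,\mu)>0$. The right-hand side above vanishes by induction. But $\mathrm{ad}\,Y_i$ is injective on vectors of weight $\mu$, because $U(\fg)$ is a union of finite dimensional $\mathrm{ad}\,\fg$-modules. Therefore $\pi_0(x)=0$.
\end{proof}

As $\ker\pi\subseteq J$, the map $\pi_0$ descends to a surjection $\cl\colon U_A\to U(\fn^+)$, where $U_A=\pi(\cF)$.

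\begin{prop}\label{prop:limit}
Any homogeneous lift under $\cl$ of a basis of $U(\fn^+)_\mu$ is an $A$-basis of $(U_A)_\mu$ and a $\BC(r,s)$-basis of $U^+_\mu$. The Hopf pairing is non-degenerate on $U^-_\mu\times U^+_\mu$.
\end{prop}

\begin{proof}
Modulo $\fm$, the relations~\eqref{eq:serre} become the classical Serre relations, which present $U(\fn^+)$ by~\cite[Theorem 9.11]{Kac}. Hence $\cl$ induces an isomorphism $U_A/\fm U_A\simeq U(\fn^+)$, and the lifts generate $(U_A)_\mu$ by Nakayama's lemma. Suppose that a nontrivial linear combination of them is orthogonal to $U^-$. Rescaling it so that its coefficients lie in $A$, but not all in $\fm$, we contradict Lemma~\ref{lem:radical}. So the lifts are linearly independent, and no nonzero element of $U^+_\mu$ is orthogonal to $U^-_\mu$. The mirror image completes the proof.
\end{proof}

\section{Lyndon Words and the Coproduct}\label{sec:words}

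In this Section, we prove the statements (a) and (b) of the Introduction and construct the PBW basis.

\subsection{Right ideals and bracketing}
\

Fix any total order on $I$. Order words lexicographically, a proper prefix of a word being smaller than the word. A nonempty word is \textbf{Lyndon} if it is smaller than each of its nonempty proper suffixes. We need two classical facts, see~\cite[Theorem 5.1.5]{Lo} and~\cite[\S3.2]{L}:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$] Every word is uniquely a product $\ell_1\cdots\ell_k$ of Lyndon words $\ell_1\ge\dots\ge\ell_k$, its \textbf{canonical factors}.
\item[$\bullet$] If $\ell=uv$ is Lyndon and $u$ is its longest proper Lyndon prefix, then $v$ is Lyndon. This is the \textbf{costandard factorization} of $\ell$. Note that $u<\ell<v$.
\end{itemize}

For a word $w$, let $N_w\subseteq U^+$ be the span of all $e_v$ with $v>w$. The definition of the order gives:
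\begin{itemize}[leftmargin=1.1cm]
\item[(N1)] $N_w$ is a graded right ideal, and it contains $e_v$ and $N_v$ for all $v>w$;
\item[(N2)] $e_uN_v\subseteq N_{uv}$;
\item[(N3)] a homogeneous element of $N_u$ of height at most the length of $u$ lies in $N_{uv}$ for every $v$.
\end{itemize}
For (N3), note that a word which is larger than $u$ and no longer than $u$ differs from $u$ in some letter.

We say that $x\in U^+_{|w|}$ is \textbf{led by} $w$ if $x-e_w\in N_w$. If $x$ is led by $u$, then $(x-e_u)U^+\subseteq N_{uv}$ by (N3) and (N1). Together with (N2), this shows:
\begin{equation}\label{eq:led}
  \text{if $x$ is led by $u$ and $x'$ is led by $v$, then $xN_v\subseteq N_{uv}$ and $xx'$ is led by $uv$.}
\end{equation}

The \textbf{bracketing} $b_w\in U^+$ is defined as follows. For a letter, $b_i=e_i$. For a Lyndon word with costandard factorization $\ell=uv$,
\[
  b_\ell=b_ub_v-\chi(|u|,|v|)\,b_vb_u .
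\]
For a word with canonical factors $\ell_1\ge\dots\ge\ell_k$, we set $b_w=b_{\ell_1}\cdots b_{\ell_k}$. Then \emph{$b_w$ is led by $w$}. This follows by induction from~\eqref{eq:led}, since $v>\ell$ puts the term $b_vb_u$ in $N_\ell$.

\subsection{The key lemma}
\

For a Lyndon word $\ell$, consider the right ideal $\cN_\ell=U^{\ge}\otimes N_\ell$ of $U^{\ge}\otimes U^+$.

\begin{lemma}\label{lem:key}
For every Lyndon word $\ell$, we have $\Delta(b_\ell)\equiv b_\ell\otimes1+\omega_{|\ell|}\otimes b_\ell$ modulo $\cN_\ell$.
\end{lemma}

\begin{proof}
This is an equality for letters. Let $\ell=uv$ be the costandard factorization, and assume the claim for $u$ and $v$. The error term for $u$ lies in $\cN_\ell$ by (N3). The error term for $v$ lies in $\cN_v\subseteq\cN_\ell$, and by~\eqref{eq:led} it stays in $\cN_\ell$ after left multiplication by $b_u\otimes1+\omega_{|u|}\otimes b_u$. Finally, $b_v\in N_\ell$ because $v>\ell$. Thus, modulo $\cN_\ell$,
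\begin{align*}
  \Delta(b_ub_v)&\equiv(b_u\otimes1+\omega_{|u|}\otimes b_u)(b_v\otimes1+\omega_{|v|}\otimes b_v)
   \equiv b_ub_v\otimes1+\omega_{|u|}b_v\otimes b_u+\omega_{|\ell|}\otimes b_ub_v,\\
  \Delta(b_vb_u)&\equiv(b_v\otimes1)(b_u\otimes1+\omega_{|u|}\otimes b_u)
   =b_vb_u\otimes1+b_v\omega_{|u|}\otimes b_u .
\end{align*}
Since $\omega_{|u|}b_v=\chi(|u|,|v|)b_v\omega_{|u|}$, the terms with second factor $b_u$ cancel in $\Delta(b_\ell)$. It remains to note that $b_ub_v-b_\ell\in N_\ell$.
\end{proof}

\begin{cor}\label{cor:derivative}
Let $\ell$ be Lyndon, and let $y\in U^-_{|\ell|}$ satisfy $(y,N_\ell)_H=0$. If all canonical factors of a (possibly empty) word $w$ are larger than $\ell$, then
\[
  \partial_y(b_w)=0\qquad\text{and}\qquad
  \partial_y(b_{w\ell^m})=(m)_{z_{|\ell|}}\,(y,b_\ell)_H\;b_{w\ell^{m-1}}\quad\text{for}\ m\ge1 .
\]
\end{cor}

\begin{proof}
For a Lyndon word $v>\ell$, Lemma~\ref{lem:key} and (N1) give $\Delta(b_v)\equiv b_v\otimes1$ modulo $\cN_\ell$. The right ideal $\cN_\ell$ is stable under left multiplication by $U^{\ge}\otimes1$, and also by $1\otimes b_\ell$, since $b_\ell N_\ell\subseteq N_{\ell\ell}\subseteq N_\ell$. Replacing the factors one at a time from the left, we obtain for all $m\ge0$:
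\[
  \Delta(b_{w\ell^m})\equiv(b_w\otimes1)(b_\ell\otimes1+\omega_{|\ell|}\otimes b_\ell)^m\pmod{\cN_\ell}.
\]
Only the terms with exactly one $b_\ell$ in the second factor can pair nontrivially with $y$. There are none if $m=0$, and otherwise they add up to $(m)_{z_{|\ell|}}\,b_wb_\ell^{m-1}\omega_{|\ell|}\otimes b_\ell$.
\end{proof}

\subsection{Dominant words}
\

We call a word $w$ \textbf{dominant} if $e_w\notin N_w$. This is the notion used in~\cite{MT2}: the shuffle realization of $U^+$ consists of the sums $\sum_w\phi(e_w)w$ with $\phi$ in the graded dual of $U^+$, and $w$ is the largest word in such a sum for some $\phi$ exactly when $e_w\notin N_w$.

By (N1)--(N3), $e_v\in N_v$ implies $e_{uvu'}\in N_{uvu'}$. Thus \emph{every factor of a dominant word is dominant}. Let $\cL^+$ be the set of dominant Lyndon words, and let $\cW^+$ be the set of words whose canonical factors all lie in $\cL^+$.

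\begin{prop}\label{prop:basis}
(1) The $b_w$ with $w\in\cW^+$ form a basis of $U^+$, and those with $w>v$ span $N_v$. In particular, $\cW^+$ is the set of dominant words.

\noindent
(2) The weight map is a bijection $\cL^+\to\Phi^+$.
\end{prop}

\begin{proof}
If $v\in\cW^+$, then $e_v-b_v\in N_v$. If $v\notin\cW^+$, then $v$ has a non-dominant factor, so $e_v\in N_v$. By descending induction over the finitely many words of a given weight, each $e_v$ is a linear combination of the $b_w$ with $w\in\cW^+$ and $w\ge v$. This gives both spanning statements.

Suppose that there is a nontrivial homogeneous linear relation among these $b_w$, and take one of minimal height. Let $\ell$ be the smallest canonical factor of the words occurring in it. Since $b_\ell\notin N_\ell$, Proposition~\ref{prop:limit} provides $y\in U^-_{|\ell|}$ with $(y,N_\ell)_H=0$ and $(y,b_\ell)_H=1$. By Corollary~\ref{cor:derivative}, applying $\partial_y$ gives a nontrivial relation of smaller height. This contradiction proves (1).

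By (1), Proposition~\ref{prop:limit}, and the PBW theorem for $\fn^+$, we have
\[
  \prod_{\ell\in\cL^+}(1-t^{|\ell|})^{-1}=\sum_\mu\dim U^+_\mu\; t^\mu=\prod_{\gamma\in\Phi^+}(1-t^\gamma)^{-1}.
\]
By induction on the height, each weight occurs equally often in the two products. This proves (2).
\end{proof}

Let $\gamma\mapsto\ell(\gamma)$ be the inverse bijection, order $\Phi^+$ accordingly, and put $e_\gamma=b_{\ell(\gamma)}$. Both costandard factors of $\ell(\gamma)$ lie in $\cL^+$, so the $e_\gamma$ obey~\eqref{eq:root-vectors}. Recall that $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha,\beta,\alpha+\beta$ are roots. By induction, $\cl(e_\gamma)$ therefore spans $\fg_\gamma$. The PBW theorem and Proposition~\ref{prop:limit} now give:
\begin{equation}\label{eq:integral}
  \{\cl(b_w)\}_{w\in\cW^+}\ \text{is a basis of}\ U(\fn^+),\qquad
  \{b_w\}_{w\in\cW^+}\ \text{is an $A$-basis of}\ U_A .
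\end{equation}

In~\cite{LR}, a word $v$ is called \textbf{standard} if $X_v$ is not a linear combination of the $X_u$ with $u>v$.

\begin{lemma}\label{lem:standard}
A word is dominant if and only if it is standard.
\end{lemma}

\begin{proof}
Let $v\in\cW^+$. In the basis $\{b_w\}$, the coefficient of $b_v$ is $1$ in $e_v$, and $0$ in $e_u$ for $u>v$. By~\eqref{eq:integral}, we may apply $\cl$ to these expansions, so $v$ is standard. As the $X_v$ with $v$ standard are linearly independent, counting in each weight shows that there are no other standard words.
\end{proof}

Thus our map $\ell$ is the Lalonde-Ram bijection, and the mirror construction produces the same words.

\begin{lemma}\label{lem:convex}
(1) If $\alpha,\beta$ and $\gamma=\alpha+\beta$ are positive roots, then $\ell(\gamma)\ge\min\{\ell(\alpha)\ell(\beta),\ell(\beta)\ell(\alpha)\}$.

\noindent
(2) If $\gamma_1,\dots,\gamma_k$ and $\gamma=\gamma_1+\dots+\gamma_k$ are positive roots and $k\ge2$, then $\gamma_j<\gamma$ for some $j$.
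\end{lemma}

\begin{proof}
(1) The element $\cl(e_\alpha e_\beta-e_\beta e_\alpha)$ is a nonzero multiple of $\cl(e_\gamma)$. By~\eqref{eq:integral}, $e_\gamma$ occurs in the expansion of $e_\alpha e_\beta-e_\beta e_\alpha$, so this commutator is not in $N_{\ell(\gamma)}$. Its two terms are led by $\ell(\alpha)\ell(\beta)$ and $\ell(\beta)\ell(\alpha)$, so these words cannot both exceed $\ell(\gamma)$.

(2) Choose $i$ with $(\gamma,\gamma_i)>0$. Then $\beta=\gamma-\gamma_i$ is a positive root. A word exceeds its proper prefixes, so (1) gives $\gamma_i<\gamma$ or $\beta<\gamma$. In the second case, some $\gamma_j\le\beta$ by induction on $k$.
\end{proof}

\section{Orthogonal PBW Bases}\label{sec:main}

In this Section, we prove the main theorem. For $w\in\cW^+$ with canonical factors $\ell(\gamma_1)\ge\dots\ge\ell(\gamma_k)$, write
\[
  E_w=e_{\gamma_1}\cdots e_{\gamma_k}=b_w,\qquad F_w=f_{\gamma_1}\cdots f_{\gamma_k} .
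\]
These are exactly the ordered products in~\eqref{eq:main}. We also write $c_\gamma=(f_\gamma,e_\gamma)_H$.

\begin{theorem}\label{thm:main}
For every simple $\fg$ and every total order on $I$, the following hold.

\noindent
(1) The sets $\{E_w\}_{w\in\cW^+}$ and $\{F_w\}_{w\in\cW^+}$ are bases of $U^+$ and $U^-$.

\noindent
(2) Formula~\eqref{eq:main} holds, and $c_\gamma\ne0$ for all $\gamma\in\Phi^+$.
\end{theorem}

\begin{proof}
The second formula in~\eqref{eq:root-vectors} reads $f_\gamma=-\chi(\beta,\alpha)^{-1}\big(f_\alpha f_\beta-\chi(\beta,\alpha)f_\beta f_\alpha\big)$. Hence $F_w$ is a nonzero multiple of the mirror image of $b_w$. Part (1) now follows from Proposition~\ref{prop:basis}, Lemma~\ref{lem:standard}, and their mirror images.

By~\eqref{eq:factorials}, formula~\eqref{eq:main} says that
\[
  (F_v,E_w)_H=\delta_{v,w}\prod_{\gamma\in\Phi^+}(m_\gamma)_{z_\gamma}!\;c_\gamma^{m_\gamma},
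\]
where $m_\gamma$ is the exponent of $e_\gamma$ in $E_w$. We may assume that $|v|=|w|=\mu\ne0$, and we use induction on the height of $\mu$. Let $\ell=\ell(\gamma)$ be the smallest word among the canonical factors of $v$ and $w$.

If $\gamma=\mu$, then Lemma~\ref{lem:convex}(2) forces $v=w=\ell$, and the formula is the definition of $c_\gamma$.

Otherwise, $\gamma$ has smaller height than $\mu$. By induction, $f_\gamma$ is orthogonal to all $E_u$ with $u\ne\ell$, and hence to $N_\ell$. So Corollary~\ref{cor:derivative} applies to $y=f_\gamma$, and likewise its mirror image applies to $e_\gamma$. By~\eqref{eq:adjoint} and its mirror image, $(F_v,E_w)_H=0$ if $\ell$ is a canonical factor of only one of $v,w$. If it is a canonical factor of both, then $v=v'\ell$ and $w=w'\ell$ with $v',w'\in\cW^+$, and
\[
  (F_v,E_w)_H=(F_{v'},\partial_{f_\gamma}(E_w))_H=(m_\gamma)_{z_\gamma}\,c_\gamma\,(F_{v'},E_{w'})_H .
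\]
This completes the induction. Finally, $c_\gamma\ne0$ because the pairing is non-degenerate.
\end{proof}

\section{Pairings of Root Vectors}\label{sec:constants}

In this Section, we derive a recursion for the constants $c_\gamma$ and solve it in classical types.

\subsection{A recursion}
\

Let $N^-_w\subseteq U^-$ be the mirror image of $N_w$. By Theorem~\ref{thm:main}, we have
\begin{equation}\label{eq:perp}
  (N^-_{\ell(\gamma)},e_\gamma)_H=0 .
\end{equation}
The operator $(s_j-r_j)\partial_{f_j}$ acts on monomials as $p_j$ does in~\eqref{eq:p}, so we denote it by $p_j$ as well. Then
\begin{equation}\label{eq:leibniz}
  p_j(xx')=xp_j(x')+\chi(\alpha_j,\nu)\,p_j(x)x'\qquad\text{for}\quad x\in U^+,\ x'\in U^+_\nu .
\end{equation}
The first letter of a Lyndon word is its smallest letter. Conversely, a word whose first letter is smaller than all its other letters is Lyndon. So if the first letter of $\ell(\gamma)$ occurs only once, all nonempty prefixes of $\ell(\gamma)$ lie in $\cL^+$.

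\begin{prop}\label{prop:recursion}
Suppose that the first letter of $\ell(\gamma)$ occurs only once, and that $\ell(\gamma)=\ell(\eta)j^m$, where $m\ge1$ and $\eta-\alpha_j$ is not a root. Put $\alpha=\gamma-\alpha_j$ and $\lambda_m=(m)_{z_j}\big(1-z^{(\eta,\alpha_j)}z_j^{m-1}\big)$. Then
\[
  p_j(e_\gamma)=\lambda_me_\alpha\qquad\text{and}\qquad
  \frac{c_\gamma}{c_\alpha}=\frac{\lambda_m}{\chi(\alpha_j,\alpha)\,(r_j-s_j)} .
\]
\end{prop}

\begin{proof}
We first show that $p_j(e_\eta)=0$. Otherwise, $(F_wf_j,e_\eta)_H\ne0$ for some $w\in\cW^+$ of weight $\eta-\alpha_j$. By~\eqref{eq:perp} and the mirror image of~\eqref{eq:led}, $wj\le\ell(\eta)$. So $w$ begins with the first letter of $\ell(\eta)$, which is smaller than all other letters of $w$. Then $w\in\cL^+$, and $\eta-\alpha_j$ is a root, a contradiction.

Put $x_k=e_{\eta+k\alpha_j}$ for $0\le k\le m$, so that $x_{k+1}=x_ke_j-\chi(\eta+k\alpha_j,\alpha_j)e_jx_k$ for $k<m$. We show by induction that $p_j(x_k)=\lambda_kx_{k-1}$, where $\lambda_0=0$ and $x_{-1}=0$. Indeed,~\eqref{eq:leibniz} and~\eqref{eq:chi} give
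\[
  p_j(x_{k+1})=\big(1-z^{(\eta,\alpha_j)}z_j^{2k}+z_j\lambda_k\big)x_k=\lambda_{k+1}x_k .
\]
Finally, $f_jf_\alpha\in N^-_{\ell(\gamma)}$, so $c_\gamma=-\chi(\alpha_j,\alpha)^{-1}(f_\alpha f_j,e_\gamma)_H$, and the second formula follows from~\eqref{eq:adjoint}.
\end{proof}

For $m=1$, this reads $c_\gamma=\big(\chi(\alpha,\alpha_j)-\chi(\alpha_j,\alpha)^{-1}\big)c_\alpha c_{\alpha_j}$, which is the formula of~\cite[Appendix A]{MT2}.

\subsection{Classical types}
\

We use the usual coordinates $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, except that $\alpha_n$ equals $\varepsilon_n$, $2\varepsilon_n$, $\varepsilon_{n-1}+\varepsilon_n$ in types $B_n$, $C_n$, $D_n$, respectively. In these coordinates,~\cite[Theorem 7.2]{MT2} takes the following form.

\begin{theorem}\label{thm:constants}
For the order $1<\dots<n$, the constants $c_\gamma$ are as follows, where $i<j$ whenever both occur:
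\begin{align*}
  A_n:&\quad c_{\varepsilon_i-\varepsilon_j}=\frac1{s-r};\\
  B_n:&\quad c_{\varepsilon_i-\varepsilon_j}=\frac1{s^2-r^2},\quad c_{\varepsilon_i}=\frac1{s-r},\quad
       c_{\varepsilon_i+\varepsilon_j}=\frac{(r+s)^2(rs)^{2(j-n)}}{s^2-r^2};\\
  C_n:&\quad c_{\varepsilon_i-\varepsilon_j}=\frac1{s-r},\quad c_{\varepsilon_i+\varepsilon_j}=\frac{(rs)^{j-n}}{s-r},\quad
       c_{2\varepsilon_n}=\frac1{s^2-r^2},\quad c_{2\varepsilon_i}=\frac{(r+s)^2}{s^2-r^2}\ \ (i<n);\\
  D_n:&\quad c_{\varepsilon_i-\varepsilon_j}=\frac1{s-r},\quad c_{\varepsilon_i+\varepsilon_j}=\frac{(rs)^{j-n}}{s-r}.
\end{align*}
\end{theorem}

\begin{proof}
Unless $\gamma=2\varepsilon_i$ with $i<n$ in type $C_n$, the smallest letter $i$ of $\ell(\gamma)$ occurs only once. The weights of the prefixes of $\ell(\gamma)$ then form a chain of roots which starts at $\alpha_i$ and grows by simple roots $\alpha_j$ with $j>i$. Such a chain is determined by $\gamma$, except that in type $D_n$ it may reach $\varepsilon_i+\varepsilon_{n-1}$ through either of $\varepsilon_i\pm\varepsilon_n$. There, Lemma~\ref{lem:convex}(1) selects the larger word $i\dots(n-2)\,n\,(n-1)$. So each step is one of those in the table below. Proposition~\ref{prop:recursion} applies to each of them and gives the last column.
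\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
 \text{types}&\alpha\to\gamma&\text{letter }j&m&(\eta,\alpha_j)&\chi(\alpha_j,\alpha)&c_\gamma/c_\alpha\\ \hline
 A,B,C,D&\varepsilon_i-\varepsilon_j\to\varepsilon_i-\varepsilon_{j+1}&j&1&-d_j&r_j^{-1}&1\\
 B,C,D&\varepsilon_i+\varepsilon_{j+1}\to\varepsilon_i+\varepsilon_j&j&1&-d_j&s_j&(r_js_j)^{-1}\\
 B&\varepsilon_i-\varepsilon_n\to\varepsilon_i&n&1&-2&r^{-2}&r+s\\
 B&\varepsilon_i\to\varepsilon_i+\varepsilon_n&n&2&-2&(rs)^{-1}&r+s\\
 C&\varepsilon_i-\varepsilon_n\to\varepsilon_i+\varepsilon_n&n&1&-2&r^{-2}&1\\
 D&\varepsilon_i-\varepsilon_{n-1}\to\varepsilon_i+\varepsilon_n&n&1&-1&r^{-1}&1
\end{array}
\]
Multiplying $c_{\alpha_i}=1/(s_i-r_i)$ by these ratios along the chain gives the stated values.

Now let $\gamma=2\varepsilon_i$ with $i<n$ in type $C_n$. The costandard factorization of $\ell(\gamma)$ is $\ell(\varepsilon_i-\varepsilon_j)\ell(\varepsilon_i+\varepsilon_j)$ for some $j>i$. This word begins with $i\dots(j-1)\,i$, so it increases with $j$, and Lemma~\ref{lem:convex}(1) forces $j=n$. For $\alpha=\varepsilon_i-\varepsilon_n$ and $\beta=\varepsilon_i+\varepsilon_n$, we thus have
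\[
  e_\gamma=e_\alpha e_\beta-rs\,e_\beta e_\alpha,\qquad f_\gamma=f_\beta f_\alpha-rs\,f_\alpha f_\beta,\qquad
  f_\beta=f_nf_\alpha-r^2f_\alpha f_n .
\]
Both $f_nf_\alpha^2$ and $f_\alpha f_nf_\alpha$ lie in $N^-_{\ell(\gamma)}$, so $c_\gamma=r^3s\,(f_\alpha^2f_n,e_\gamma)_H$ by~\eqref{eq:perp}. From $p_n(e_\alpha)=0$ and $p_n(e_\beta)=(1-z^{-2})e_\alpha$, we get $p_n(e_\gamma)=(1-z^{-1})(1-z^{-2})e_\alpha^2$. Since $(f_\alpha^2,e_\alpha^2)_H=(1+z)c_\alpha^2$ by Theorem~\ref{thm:main}, we conclude that
\[
  c_\gamma=r^3s\cdot\frac{(1-z^{-1})(1-z^{-2})}{s^2-r^2}\cdot\frac{1+z}{(s-r)^2}=\frac{(r+s)^2}{s^2-r^2}. \qedhere
\]
\end{proof}

\end{document}
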